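\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}

\title{Higher Products for Ginzburg Algebras of Dynkin Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
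We give closed formulas for all higher products of a minimal model of the Ginzburg algebra of a Dynkin quiver. The formulas are uniform in the Dynkin type and hold in every characteristic not dividing the Coxeter number $h$. In this model $\mu_n\neq0$ exactly for $2\leq n\leq h$. We also exhibit a nontrivial $h$-fold Massey power, and deduce that every bigraded minimal model over the vertex algebra has $\mu_n\neq 0$ for some $n>h/2$. Hermes's statement that $\mu_3$ is the only higher product therefore fails in rank at least three. The proofs lift the Ginzburg algebra to the Temperley--Lieb--Jones category, where the fusion rules determine the transferred $A_\infty$-structure.
\end{abstract}

\maketitle

\section*{Introduction}

Ginzburg algebras \cite{Ginzburg} are a basic source of Calabi--Yau categories in representation theory and geometry. Those attached to Dynkin quivers are among the smallest examples, and they occur in symplectic topology in the study of wrapped Fukaya categories of plumbings of spheres \cite{EL}. They are not formal once the quiver has an arrow. To recover such an algebra from its homology, one needs the higher products $\mu_3,\mu_4,\dots$ of a minimal model.

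The problem of finding these products was taken up by Hermes \cite{Hermes}. He showed that the Ginzburg algebra of a non-Dynkin acyclic quiver is formal, and he identified the homology in Dynkin type with a twisted polynomial algebra $\Lambda^\nu[u]$ over the preprojective algebra $\Lambda$. The periodicity expressed by $u$ is that of the almost Koszul algebras of Brenner, Butler and King \cite{BBK}. Theorem B of \cite{Hermes} states in addition that there is a $u$-equivariant minimal model with $\mu_n=0$ for $n>3$. We will see that this last assertion is incorrect, so that the problem has remained unsolved.

Related computations exist in type $A$. An $h$-ary product is familiar from matrix factorizations of $x^h$ \cite[\S5.6]{Dyckerhoff} and from polygons in Fukaya categories of surfaces \cite{HKK}. Herbst, Lazaroiu and Lerche \cite{HLL} proposed a closed formula for the effective superpotential of the type $A$ Landau--Ginzburg models. For other singularities there are algorithms and calculations for particular objects \cite{Carqueville,Knapp}. In a different direction, Muro \cite{Muro} proved by obstruction theory, starting from the class of $\mu_3$, that enhancements of finite triangulated categories are unique. In this paper we write down every higher product for every Dynkin quiver, and we bound the extent to which a change of model can remove them.

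\subsection{Results}
Let $Q$ be a Dynkin quiver with $r\geq2$ vertices and Coxeter number $h$. The ground field $\kk$ is algebraically closed, of characteristic zero or of characteristic prime to $h$. Paths are composed from left to right, and $S$ is the span of the trivial paths $e_i$. We write $[m]\in\kk$ for the quantum integer $\sin(m\pi/h)/\sin(\pi/h)$; see Section~\ref{sec:TL}.

\begin{defn}
Add to $Q$ an arrow $\alpha^*:j\to i$ for every arrow $\alpha:i\to j$, obtaining the double quiver $\overline Q$, and then add a loop $t_i$ at every vertex. The \emph{Ginzburg algebra} $\Gamma$ is the resulting path algebra, with the differential
\[
d\alpha=d\alpha^*=0,\qquad dt_i=\rho_i=\sum_{\alpha\in Q_1}e_i(\alpha\alpha^*-\alpha^*\alpha)e_i .
\]
As in \cite{Hermes}, it is bigraded by (\emph{weight}, \emph{degree}), with $\alpha$, $\alpha^*$, $t_i$ in bidegrees $(0,0)$, $(1,0)$, $(1,1)$. Koszul signs refer to the degree.
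\end{defn}

Put $H=H_*\Gamma$. Then $\Lambda=H_0$ is the preprojective algebra, and it is graded by path length as $\Lambda_0\oplus\dots\oplus\Lambda_{h-2}$. Our formulas use the following data, all defined in Section~\ref{sec:operations}: a generator $\omega$ of $\Lambda_{h-2}$; a distinguished lift $\widehat a\in\kk\overline Q$ of each $a\in\Lambda$, given by a Jones--Wenzl projector; a contraction $\partial_\gamma:\Lambda_\ell\to\Lambda_{\ell-1}$ for each arrow $\gamma$ of $\overline Q$; and an operation $b\diamond c$, which pairs a final segment of $\widehat b$ with $c$ by means of the Frobenius form.

\begin{thmA}[Theorem \ref{thm:A}]
There is a $u$-equivariant $A_\infty$-structure on $\Lambda^\nu[u]$, where $\nu(c)=\omega\diamond c$, which is a minimal model of $\Gamma$ and is given as follows. For an arrow $\gamma$ of $\overline Q$, $b\in\Lambda_\ell$ and $c\in\Lambda$,
\[
\mu_3(\gamma,b,c)=\frac{(\partial_\gamma b)\diamond c}{[\ell+1]}\,u .
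\]
For $a_1,\dots,a_n\in\Lambda$,
\[
\mu_n(a_1,\dots,a_n)=-(-1)^{\binom n2}\sum w_n\,\mu_3\bigl(\gamma_n,\cdots w_3\,\mu_3(\gamma_3,w_2a_2,a_3)\cdots,a_n\bigr),
\]
summed over the factorizations $w_n\gamma_n\cdots w_3\gamma_3w_2$ of the terms of $\widehat a_1$ into paths $w_j$ and arrows $\gamma_j$. Moreover, $\mu_n\neq0$ if and only if $2\leq n\leq h$.
\end{thmA}

The number $h$ is not an accident of this particular model.

\begin{thmB}[Theorem \ref{thm:B}]
For every vertex $i$, the $h$-fold Massey power of $e_i\omega u\in H_1$, formed with bihomogeneous defining systems, is defined and does not contain zero.
\end{thmB}

The \emph{arity} of a minimal model is the supremum of the $n$ with $\mu_n\neq0$. A model is \emph{homogeneous} if it respects weight, and \emph{$S$-linear} if it comes from an $A_\infty$-category on the vertices of $Q$ (Section~\ref{sec:Ainf}). The model of Theorem A has both properties. Let $\delta$ be the largest distance in the Dynkin diagram between a vertex $i$ and its image $\nu i$.

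\begin{thmC}[Theorem \ref{thm:C}]
Let $N$ be the arity of a homogeneous minimal model of $\Gamma$.
\begin{enumerate}
\item If the model is $S$-linear, then $1+(h+\delta)/2\leq N\leq h$. In particular, $N=h$ in type $A$.
\item If it is $S$-linear and $u$-equivariant, then $N=h$ also in type $D_r$ with $r$ odd.
\item In all cases, $N\geq1+(h-\delta)/2$.
\end{enumerate}
\end{thmC}

The bounds in (1) are as follows.
\[
\begin{array}{c|cccccc}
 & A_r & D_r\ (r\text{ even}) & D_r\ (r\text{ odd}) & E_6&E_7&E_8\\ \hline
1+(h+\delta)/2 & r+1 & r & r+1 & 9&10&16\\
h & r+1&2r-2&2r-2&12&18&30
\end{array}
\]
The lower bounds in this table persist for $S$-linear models of the usual, singly graded, Ginzburg algebra (Proposition~\ref{prop:total}). Apart from (2), we do not determine the least possible arity in types $D$ and $E$.

\begin{remark}
By (1), the vanishing statement in \cite[Theorem B]{Hermes} fails for every $r\geq3$. By (3), in types $D$ and $E$ it fails even without $S$-linearity. The gap is in the subsection on vanishing in \cite[\S3]{Hermes}, where a degree count places the values of $\mu_n$ in a group $\Ext^{n-2}$ of a hereditary category. If $e$ of the $n$ inputs are extension classes and the others are module maps, the value in fact lies in $\Ext^{e+2-n}$. This need not vanish when $e$ is $n-2$ or $n-1$. The description of the algebra $H$ in \cite{Hermes} is not affected.
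\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:Ainf} fixes conventions on $A_\infty$-structures and Massey powers. Section~\ref{sec:TL} reviews the action of the Temperley--Lieb category on paths in a Dynkin diagram. In Section~\ref{sec:universal} we lift $\Gamma$ to this category and use the fusion rules to show that many transferred products vanish. The Stasheff identities can then be solved, and this proves Theorem A in Section~\ref{sec:formulas}. In Section~\ref{sec:Massey} we prove Theorems B and C by a trace argument, and we end with an example.

\section{$A_\infty$-structures}\label{sec:Ainf}

We collect here the general facts that we use. They can be found in \cite{Keller,LH,LV}.

\subsection{Minimal models}
The operations $\mu_n$ of an $A_\infty$-algebra have degree $n-2$ and satisfy the Stasheff identities
\begin{equation}\label{eq:stasheff}
\sum_{p+q+s=n}(-1)^{p+qs}\mu_{p+1+s}\circ(1^{\otimes p}\otimes\mu_q\otimes1^{\otimes s})=0 .
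\end{equation}
By a \emph{minimal model} of $\Gamma$ we mean such a structure on $H$ with $\mu_1=0$, together with an $A_\infty$-morphism $f:H\to\Gamma$ for which $f_1$ induces the identity on homology. Then $\mu_2$ is the product of $H$, and
\begin{align}
f_1\mu_2&=df_2+f_1\cdot f_1,\label{eq:f2}\\
f_1\mu_3+f_2(\mu_2\otimes1-1\otimes\mu_2)&=df_3+f_1\cdot f_2-f_2\cdot f_1 .\label{eq:f3}
\end{align}
The model is \emph{homogeneous} if all $\mu_n$ and $f_n$ preserve weight. It is \emph{$S$-linear} if they are $S$-bimodule maps defined on tensor powers over $S$.

By the Homotopy Transfer Theorem, a contraction of the complex $\Gamma$ onto $H$ yields a minimal model. Its maps $\mu_n$ and $f_n$ are signed sums of composites of tensor products of the contraction maps and the multiplication of $\Gamma$. Every $A_\infty$-quasi-isomorphism has a homotopy inverse, and any two minimal models are related by an $A_\infty$-isomorphism with identity first component \cite{Kadeishvili,LH}. These statements also hold in the homogeneous and $S$-linear settings.

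\subsection{Massey powers}\label{sec:twisting}
On $n$ elements of odd degree, the bar differential acts by $\varepsilon_n\mu_n$, for a sign $\varepsilon_n$ depending only on $n$.

\begin{definition}
In a bigraded $A_\infty$-algebra, a \emph{twisting sequence of order $m$} for a homology class $y$ of degree one is a sequence $b_1,\dots,b_m$, with $b_j$ of degree $2j-1$ and weight $j\wt(y)$, such that $b_1$ represents $y$ and
\begin{equation}\label{eq:twisting}
\sum_{n\geq1}\ \sum_{j_1+\dots+j_n=j}\varepsilon_n\mu_n(b_{j_1},\dots,b_{j_n})=0\qquad(1\leq j\leq m).
\end{equation}
\end{definition}

A sequence of order $m-1$ is a defining system for the $m$-fold Massey power of $y$ in the sense of Kraines \cite{Kraines}. This power contains zero exactly when there is a sequence of order $m$. A twisting sequence amounts to a morphism of dg coalgebras from the dual of $\kk[x]/(x^{m+1})$ to the bar construction. Homogeneous $A_\infty$-morphisms therefore carry twisting sequences to twisting sequences, and existence can be tested in any homogeneous minimal model.

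Now let $A$ be a minimal $\Z/2$-graded $A_\infty$-algebra of finite arity. An odd element $\xi$ is \emph{Maurer--Cartan} if $\sum_n\varepsilon_n\mu_n(\xi,\dots,\xi)=0$. In that case the twisted operations
\[
\mu^\xi_n(x_1,\dots,x_n)=\mu_n(x_1,\dots,x_n)+\sum_{j\geq1}\pm\mu_{n+j}(x_1,\dots,x_n,\xi,\dots,\xi)
\]
make $A$ a left $A_\infty$-module over $A$. The signs depend only on $n$, $j$ and the parities of the inputs. Put $D=\mu_1^\xi$ and $R_a=\mu_2^\xi(a,-)$. For even $a$ and $b$, the first three module identities read
\begin{equation}\label{eq:module}
\begin{gathered}
D^2=0,\qquad DR_a=R_aD,\\
R_aR_b-R_{ab}=D\circ\mu_3^\xi(a,b,-)+\mu_3^\xi(a,b,-)\circ D .
\end{gathered}
\end{equation}

\section{Temperley--Lieb calculus on paths}\label{sec:TL}

Malkin, Ostrik and Vybornov \cite{MOV}, building on \cite{EO}, realized $\Lambda$ as the image of the quantum plane under a monoidal functor. Its Frobenius structure is studied from this point of view in \cite{GP}. We recall the construction, with short proofs that also cover positive characteristic. From now on, tensor products of bimodules are taken over $S$.

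\subsection{Jones--Wenzl projectors}
Let $\zeta=\exp(\pi\sqrt{-1}/h)$ and $[m]=(\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$, so that $[h-m]=[m]$. Since $\prod_{m=1}^{h-1}(1-\zeta^{2m})=h$, the numbers $[1],\dots,[h-1]$ are units of $\Z[\zeta,1/h]$. We fix a ring homomorphism from this ring to $\kk$.

The Temperley--Lieb category is the $\kk$-linear monoidal category generated by an object $X$ and morphisms $\cup:\one\to X\otimes X$ and $\cap:X\otimes X\to\one$, subject to the two zigzag identities and $\cap\circ\cup=-[2]$. Its morphism spaces have bases of noncrossing diagrams. We use the following standard facts \cite{Wenzl,KL}. For $0\leq\ell\leq h-1$ there is a unique idempotent $P_\ell$ on $X^{\otimes\ell}$ which is killed by all cups and caps and differs from the identity by a combination of nonidentity diagrams. For $1\leq\ell\leq h-2$,
\begin{equation}\label{eq:wenzl}
P_{\ell+1}=1\otimes P_\ell+\frac{[\ell]}{[\ell+1]}(1\otimes P_\ell)(\cup\cap\otimes1)(1\otimes P_\ell).
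\end{equation}
In the same range, the images $X_\ell$ of these idempotents satisfy
\begin{equation}\label{eq:CG}
X\otimes X_\ell\cong X_{\ell-1}\oplus X_{\ell+1}.
\end{equation}
The \emph{Temperley--Lieb--Jones category} $\CC$ is obtained by factoring out the tensor ideal generated by $P_{h-1}$ and adjoining direct sums and summands. In $\CC$ we have $X_{h-1}=0$, and we write $U=X_{h-2}$.

\subsection{The functor to bimodules}
The eigenvalues of the adjacency matrix $C$ of the Dynkin diagram are the numbers $2\cos(m\pi/h)$, where $m$ runs through the exponents \cite{GHJ}. The largest is $[2]$. Let $(\lambda_i)$ be the following eigenvector for it. In type $A$, take $\lambda_i=[i]$. In types $D$ and $E$, take the value $1$ at the branch vertex. On an arm with $p$ vertices, the branch vertex included, the $j$-th vertex from the end then has the value $[j]/[p]$. Thus $\lambda=\sum\lambda_ie_i$ is a unit of $S$.

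Let $V$ be the span of the arrows of $\overline Q$. For $\alpha:i\to j$ in $Q$, put
\[
\alpha^\vee=\alpha^*/\lambda_i,\quad(\alpha^*)^\vee=-\alpha/\lambda_j,\quad
\langle\alpha,\alpha^*\rangle=-\lambda_je_i,\quad\langle\alpha^*,\alpha\rangle=\lambda_ie_j ,
\]
and let all other pairs of arrows pair to zero. Sums over $\gamma$ will run over the arrows of $\overline Q$. The elements $\gamma^\vee$ form the dual basis to the arrows for $\langle-,-\rangle:V\otimes V\to S$, and
\[
\rho:=\sum_\gamma\gamma\otimes\gamma^\vee=\sum_i\rho_i/\lambda_i,\qquad\sum_\gamma\langle\gamma,\gamma^\vee\rangle=-[2].
\]
Hence $X\mapsto V$, $\cup\mapsto\rho$, $\cap\mapsto\langle-,-\rangle$ defines a monoidal functor $F$ to $S$-bimodules.

\begin{lemma}\label{lem:TL}
\begin{enumerate}
\item The category $\CC$ is semisimple with simple objects $X_0,\dots,X_{h-2}$, and $F$ induces a faithful functor on $\CC$.
\item For $\ell\leq h-1$, the projection $V^{\otimes\ell}\to\Lambda_\ell$ restricts to an isomorphism $F(X_\ell)\cong\Lambda_\ell$.
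\item For $\ell\leq h-2$ we have $X_\ell\otimes U\cong U\otimes X_\ell\cong X_{h-2-\ell}$.
\item If $X_{m_0}$ is a nonzero summand of $X_{m_1}\otimes\dots\otimes X_{m_n}$, then each of $m_0,\dots,m_n$ is at most $(m_0+\dots+m_n)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:CG}, the integer matrix $(\dim e_iF(X_\ell)e_j)$ is $\Delta_\ell(C)$, where $\Delta_\ell$ is the polynomial with $\Delta_\ell(2\cos\phi)=\sin((\ell+1)\phi)/\sin\phi$. The list of eigenvalues shows that this matrix is zero for $\ell=h-1$ and nonzero for $\ell<h-1$. So $F$ descends to $\CC$, and $X_0,\dots,X_{h-2}$ have nonzero images. Every nonidentity diagram has a cup or a cap. Hence there are no nonzero morphisms between distinct $X_\ell$, and the endomorphisms of each are scalars. By \eqref{eq:CG}, every object is a direct sum of these objects. This proves (1).

The kernel of $P_\ell$ is the sum of the images of the cups, which gives (2). The Grothendieck ring of $\CC$ is generated by $X$, so it is commutative, and (3) follows from \eqref{eq:CG} by induction on $\ell$. For (4), some diagram with $(m_0+\dots+m_n)/2$ strands must survive composition with the $n+1$ projectors. None of its strands has both ends on the same projector, since an innermost such strand would be a cup or a cap. So the diagram has at least $m_j$ strands for each $j$.
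\end{proof}

Since $U\otimes U\cong\one$, the bimodule $\Lambda_{h-2}$ is the sum of lines $e_i\Lambda_{h-2}e_{\nu i}$ for an involution $\nu$ of the vertices. This is the Nakayama permutation. It is the nontrivial diagram automorphism in types $A_r$, $D_r$ with $r$ odd, and $E_6$, and the identity otherwise \cite{BBK,MOV}. Part (3) gives $\dim e_i\Lambda_\ell e_j=\dim e_i\Lambda_{h-2-\ell}e_{\nu j}$. In particular,
\begin{equation}\label{eq:support}
e_i\Lambda_\ell e_j\neq0\quad\Longrightarrow\quad\ell\leq h-2-\dist(i,\nu j).
\end{equation}

\subsection{Operations on the preprojective algebra}\label{sec:operations}
For $b\in\Lambda_\ell$, let $\widehat b\in F(X_\ell)\subseteq V^{\otimes\ell}$ be its unique lift. It is obtained by applying $P_\ell$ to any lift of $b$. For $x\in V$, let $\partial_xb\in\Lambda_{\ell-1}$ be the class of $(\cap\otimes1)(x\otimes\widehat b)$, with $\partial_xb=0$ if $\ell=0$. Since $\widehat b\in V\otimes F(X_{\ell-1})$, we have
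\begin{equation}\label{eq:firstletter}
\widehat b=\sum_\gamma\gamma\otimes\widehat{\partial_{\gamma^\vee}b}\qquad(\ell\geq1).
\end{equation}
Write $\sigma(b)=\sum_\gamma\gamma\otimes\partial_{\gamma^\vee}b$ for the corresponding element of $V\otimes\Lambda_{\ell-1}$. Then \eqref{eq:wenzl} becomes
\begin{equation}\label{eq:split}
\sigma(xb)=x\otimes b+\frac{[\ell]}{[\ell+1]}\sum_\gamma\gamma\otimes\gamma^\vee\partial_xb\qquad(0\leq\ell\leq h-2).
\end{equation}

Choose $\omega\in\Lambda_{h-2}$ with $e_i\omega\neq0$ for all $i$. Define $\theta=\sum\theta_ie_i:\Lambda\to S$ by requiring that the component of $b$ in $\Lambda_{h-2}$ be $\theta(b)\omega$. For $b\in\Lambda$ and $c\in\Lambda_m$, put
\[
b\diamond c=[m+1]\sum_{\widehat b=ww'}w\,\theta(w'c)\in\Lambda ,
\]
and extend linearly in $c$. Here and below, such a sum means that $\widehat b$ is expanded in the basis of paths and each path, with its coefficient, is factored in all possible ways. Trivial paths are allowed as factors. Only the terms with $w'$ of length $h-2-m$ contribute to $b\diamond c$.

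\section{The universal Ginzburg algebra}\label{sec:universal}

The algebra $\Gamma$ is the image under $F$ of a dg algebra depending only on $h$. We first recompute Hermes's description of the homology inside $\CC$. We then carry out homotopy transfer with a contraction taken from $\CC$.

\subsection{Homology}
Give the arrows of $\overline Q$ \emph{length} one and the loops $t_i$ length two. Since $Q$ is a tree, there are integers $\eta_i$ with $\eta_j=\eta_i+1$ for each arrow $i\to j$ of $Q$. A path $x$ in $\Gamma$ from $i$ to $j$ satisfies
\begin{equation}\label{eq:length}
\operatorname{length}(x)=2\wt(x)+\eta_j-\eta_i .
\end{equation}
So an $S$-linear operation preserves weight if and only if it preserves length.

Let $\GG$ be the tensor algebra over $\CC$ on $X\oplus\one t$, where $X$ has degree $0$ and length $1$, and $t$ has degree $1$ and length $2$. Give it the differential $dt=\cup$. Its component $\GG^L$ of length $L$ is a bounded complex in $\CC$, whose homology we denote by $\HH^L$. Identifying $t$ with $\sum t_i/\lambda_i$, we get $F(\GG)=\Gamma$. The component of $H$ of length $L$ is therefore $H^L=F(\HH^L)$.

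\begin{proposition}\label{prop:homology}
For $k\geq0$ and $0\leq\ell\leq h-1$, the homology $\HH^{kh+\ell}$ is $X_\ell\otimes U^{\otimes k}$, placed in degree $k$. For $L\geq0$, multiplication gives isomorphisms
\[
\HH^L\otimes\HH^h\xrightarrow{\ \sim\ }\HH^{L+h}\xleftarrow{\ \sim\ }\HH^h\otimes\HH^L .
\]
\end{proposition}

\begin{proof}
Sorting words by their first letter gives, for $L\geq1$, an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to X\otimes\GG^{L-1}\to\GG^L\to t\,\GG^{L-2}\to0 .
\end{equation}
For $L\leq h-1$, the object $H_0\GG^L$ is the cokernel of the cups, which is $X_L$. The complexes $\GG^0$ and $\GG^1$ lie in degree zero. Suppose that $2\leq L\leq h$ and that $\HH^{L-1}$ and $\HH^{L-2}$ lie in degree zero. Then $H_k\GG^L=0$ for $k\geq2$, and there is an exact sequence
\[
0\to H_1\GG^L\to X_{L-2}\to X\otimes X_{L-1}\to H_0\GG^L\to0 .
\]
For $L<h$, comparison with \eqref{eq:CG} gives $H_1\GG^L=0$. For $L=h$, the term $X\otimes X_{L-1}$ vanishes, so $\HH^h\cong U$ in degree one.

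Choose a subobject $U'$ of the cycles of $\GG^h$ that maps isomorphically to $\HH^h$. The multiplication $\GG^L\otimes U'\to\GG^{L+h}$ is a quasi-isomorphism for $L=0$. It is also one for $L=-1$, where both sides are acyclic. For $L\geq1$ it does not change first letters, so it is compatible with \eqref{eq:ses}. By the Five Lemma it is a quasi-isomorphism for all $L\geq0$. Sorting words by their last letter proves the same for left multiplication.
\end{proof}

We say that the elements of $H^{kh+\ell}$, for $0\leq\ell\leq h-2$, have \emph{reduced length} $\ell$. The proof also provides an isomorphism $\pi:H^h\to\Lambda_{h-2}$. It sends the class of a cycle $\sum_\gamma\gamma x_\gamma+tx$ to the class of $x$.

\subsection{Vanishing from the fusion rules}
Since $\CC$ is semisimple, each $\GG^L$ contracts onto $\HH^L$. Apply $F$ to such contractions and transfer. The result is a homogeneous $S$-linear minimal model $(H,\mu_n)$ in which every component of every $\mu_n$ is the image of a morphism of $\CC$. We call it the \emph{canonical model}. The formulas of Section~\ref{sec:formulas} will show that its operations do not depend on the contractions.

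\begin{proposition}\label{prop:vanishing}
The canonical model has the following properties.
\begin{enumerate}
\item Let $x_j\in H$ be homogeneous of reduced length $\ell_j$, and suppose $\mu_n(x_1,\dots,x_n)\neq0$. Then $\ell_j\geq n-2$ for all $j$, and the value has reduced length at most $h-n$.
\item For $a\in\Lambda_\ell$ with $\ell\geq1$, and for every $x\in H$, we have $\mu_3(\sigma(a)\otimes x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\mu_n$ preserves length and has degree $n-2$. So the value in (1) has reduced length
\begin{equation}\label{eq:count}
m_0=\ell_1+\dots+\ell_n-(n-2)h .
\end{equation}
Put $m_j=h-2-\ell_j$ for $j\geq1$, so that $m_0+\dots+m_n=2(h-n)$. Let $k$ be the sum of the degrees of the $x_j$. By Proposition~\ref{prop:homology} and Lemma~\ref{lem:TL}(3), the relevant component of $\mu_n$ comes from a nonzero morphism
\[
X_{m_1}\otimes\dots\otimes X_{m_n}\otimes U^{\otimes(k+n)}\to X_{m_0}\otimes U^{\otimes(k+n-2)} .
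\]
The powers of $U$ cancel, since $U\otimes U\cong\one$. Lemma~\ref{lem:TL}(4) gives $m_j\leq h-n$ for $0\leq j\leq n$, which is (1).

For (2), we may take $x$ homogeneous of reduced length $m$. The element $\sigma(a)$ lies in the image of the summand $X_\ell$ of $X\otimes X_{\ell-1}$. A nonzero value would therefore make $X_{\ell+m-h}$ a summand of $X_\ell\otimes X_m\otimes U\cong X_\ell\otimes X_{h-2-m}$. Half the sum of these three indices is $\ell-1$, which contradicts Lemma~\ref{lem:TL}(4).
\end{proof}

Three cases of (1) will be used repeatedly. We have $\mu_n=0$ for $n>h$. For $n\geq3$, $\mu_n$ vanishes when an input has reduced length zero. For $n\geq4$, $\mu_n$ vanishes when an input is an arrow.

\subsection{The periodicity class}
For $b\in\Lambda$, put $B(b)=\sum_\gamma\mu_3(\gamma,\gamma^\vee,b)\in H_1$. The elements of $H_1$ have length at least $h$, so $B$ vanishes on $\Lambda_\ell$ for $\ell<h-2$.

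\begin{lemma}
The map $B:\Lambda_{h-2}\to H^h$ is inverse to $\pi$.
\end{lemma}

\begin{proof}
The map $f_1$ is the identity on $V$. By \eqref{eq:f2}, the element $\sum_\gamma f_2(\gamma,\gamma^\vee)$ of $St$ has differential $-\rho$, so it equals $-t$. Let $b\in\Lambda_{h-2}$, so that $\gamma^\vee b=0$ for all $\gamma$. Evaluating \eqref{eq:f3} on $\rho\otimes b$ shows that $B(b)$ is represented by $\sum_\gamma\gamma f_2(\gamma^\vee,b)+tf_1(b)$. Hence $\pi B(b)=b$.
\end{proof}

Define $u=-\pi^{-1}(\omega)$. Then
\begin{equation}\label{eq:B}
B(b)=-\theta(b)u\qquad(b\in\Lambda).
\end{equation}
By Proposition~\ref{prop:homology}, $u^k$ freely generates $H_k$ both as a left and as a right $\Lambda$-module. The rule $uc=\nu(c)u$ thus defines a length-preserving automorphism $\nu$ of $\Lambda$ with $\nu(e_i)=e_{\nu i}$, and $H$ is the twisted polynomial algebra $\Lambda^\nu[u]$.

\begin{definition}
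A minimal model is \emph{$u$-equivariant} if, for all $n$,
\begin{align*}
\mu_n(ux_1,x_2,\dots,x_n)&=(-1)^nu\,\mu_n(x_1,\dots,x_n),\\
\mu_n(\dots,x_ju,x_{j+1},\dots)&=\mu_n(\dots,x_j,ux_{j+1},\dots),\\
\mu_n(x_1,\dots,x_{n-1},x_nu)&=\mu_n(x_1,\dots,x_n)\,u .
\end{align*}
\end{definition}

Such a model is determined by its values on $\Lambda$.

\begin{lemma}\label{lem:equivariant}
The canonical model is $u$-equivariant.
\end{lemma}

\begin{proof}
Insert $u$ at any position in the list $x_1,\dots,x_n$, and apply \eqref{eq:stasheff}. Since $u$ has reduced length zero, only the terms in which $u$ is a direct input of $\mu_2$ survive. There are two such terms, and they give the three stated identities, according to whether $u$ was inserted first, in the middle, or last.
\end{proof}

\section{The higher products}\label{sec:formulas}

We now solve the Stasheff identities for the canonical model. We first find $\mu_3$ when its first input is an arrow, and then reduce all other products to this case.

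\subsection{The ternary product}

\begin{proposition}\label{prop:mu3}
For $x\in V$, $b\in\Lambda_\ell$ and $c\in\Lambda$,
\begin{equation}\label{eq:mu3}
\mu_3(x,b,c)=\frac{(\partial_xb)\diamond c}{[\ell+1]}\,u,\qquad\nu(c)=\omega\diamond c .
\end{equation}
\end{proposition}

\begin{proof}
Put $M(b,c)=\sum_\gamma\mu_3(\gamma,\gamma^\vee b,c)$. By \eqref{eq:split} and Proposition~\ref{prop:vanishing}(2),
\begin{equation}\label{eq:muM}
\mu_3(x,b,c)=-\frac{[\ell]}{[\ell+1]}M(\partial_xb,c).
\end{equation}
The Stasheff identity on $\rho\otimes b\otimes c$ reads
\[
-M(b,c)+B(bc)-B(b)c-\sum_\gamma\gamma\,\mu_3(\gamma^\vee,b,c)=0 .
\]
Substituting \eqref{eq:muM}, we obtain
\[
[\ell+1]\bigl(M(b,c)+B(b)c\bigr)=[\ell+1]B(bc)+[\ell]\sum_\gamma\gamma\,M(\partial_{\gamma^\vee}b,c).
\]
Each $\partial_{\gamma^\vee}b$ has length less than $h-2$, so it is killed by $B$. Induction on $\ell$, using \eqref{eq:firstletter}, now gives the first equality in
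\[
[\ell+1]\bigl(M(b,c)+B(b)c\bigr)=\sum_{\widehat b=ww'}[\operatorname{length}(w')+1]\,wB(w'c)=-(b\diamond c)u .
\]
The second follows from \eqref{eq:B} and $[h-1-m]=[m+1]$. Applying this identity to $\partial_xb$ and using \eqref{eq:muM} yields the formula for $\mu_3$. For $b=\omega$ we have $M(\omega,c)=0$ and $[h-1]=1$, so the identity says that $uc=(\omega\diamond c)u$.
\end{proof}

The definition of $\diamond$ gives $b\diamond\omega=b$. Hence
\begin{equation}\label{eq:omega}
\nu(\omega)=\omega,\qquad\mu_3(x,b,\omega)=\frac{\partial_xb}{[\ell+1]}\,u .
\end{equation}

\subsection{The closed formula}

\begin{theorem}\label{thm:A}
The canonical model is a homogeneous, $S$-linear, $u$-equivariant minimal model of $\Gamma$ on $\Lambda^\nu[u]$. It satisfies \eqref{eq:mu3}, and for $n\geq2$ and $a_1,\dots,a_n\in\Lambda$,
\begin{multline}\label{eq:closed}
\mu_n(a_1,\dots,a_n)\\
=-(-1)^{\binom n2}\sum_{\widehat a_1=w_n\gamma_n\cdots w_3\gamma_3w_2}w_n\,\mu_3\bigl(\gamma_n,\cdots w_3\,\mu_3(\gamma_3,w_2a_2,a_3)\cdots,a_n\bigr),
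\end{multline}
where the $w_j$ are paths and the $\gamma_j$ are arrows. Moreover, $\mu_n\neq0$ if and only if $2\leq n\leq h$.
\end{theorem}

\begin{proof}
It remains to prove \eqref{eq:closed} and the last sentence. We may assume $a_1\in\Lambda_\ell$. For $n=2$, both sides of \eqref{eq:closed} are $a_1a_2$. For $n\geq3$ and $\ell=0$, both sides vanish.

Let $n\geq3$ and $\ell\geq1$, and write $a_\gamma=\partial_{\gamma^\vee}a_1$. Evaluate the Stasheff identity with $n+1$ inputs on $\sigma(a_1)\otimes a_2\otimes\dots\otimes a_n$. By Proposition~\ref{prop:vanishing}, a term vanishes if $\gamma$ is a direct input of an operation with four or more inputs. It also vanishes, after summing over $\gamma$, if $\gamma$ and $a_\gamma$ are direct inputs of the same $\mu_3$. This leaves the terms with $(p,q,s)$ equal to $(0,2,n-1)$, $(1,n,0)$ and $(1,n-1,1)$. They give
\begin{multline*}
\mu_n(a_1,\dots,a_n)=\sum_\gamma\gamma\,\mu_n(a_\gamma,a_2,\dots,a_n)\\
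+(-1)^{n-1}\sum_\gamma\mu_3\bigl(\gamma,\mu_{n-1}(a_\gamma,a_2,\dots,a_{n-1}),a_n\bigr).
\end{multline*}
The right side of \eqref{eq:closed} obeys the same recursion by \eqref{eq:firstletter}, because the first arrow of a path either belongs to $w_n$ or is $\gamma_n$. So \eqref{eq:closed} follows by induction on $\ell$.

We know that $\mu_n=0$ for $n>h$. Let $2\leq n\leq h$ and $a\in\Lambda_{n-2}$. Extend $\partial$ to $\kk\overline Q$ multiplicatively, so that $\partial_{xx'}=\partial_x\partial_{x'}$. In \eqref{eq:closed} with $a_1=a$, all the $w_j$ are trivial. So \eqref{eq:omega} and $u$-equivariance give
\begin{equation}\label{eq:top}
\mu_n(a,\omega,\dots,\omega)=-(-1)^{\binom n2}\,\frac{\partial_{\widehat a}\,\omega}{[1][2]\cdots[n-2]}\,u^{n-2}.
\end{equation}
Iterating \eqref{eq:firstletter}, we find a path $w$ of length $n-2$ with $\partial_w\omega\neq0$. Equation \eqref{eq:firstletter} also shows that $\partial_\rho=0$, because caps kill the lifts $\widehat b$. Hence $\partial_w$ depends only on the class $a$ of $w$ in $\Lambda$, and \eqref{eq:top} is nonzero for this $a$.
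\end{proof}

By \eqref{eq:B}, the canonical model is generated by $\Lambda$ as an $A_\infty$-algebra. It thus has all the properties listed in \cite[Theorem B]{Hermes} except for the vanishing statement.

\subsection{A central element}
The next lemma reflects the known fact that the Nakayama automorphism of $\Lambda$ has order two up to inner automorphisms \cite{BBK,GP}. We derive it from our formulas, since the signs will matter.

\begin{lemma}\label{lem:central}
There is a unit $g\in S$ with $\nu(g)=g$ such that $v=g^{-1}u^2$ is central in $H$. It has weight $h$, and the canonical model is $\kk[v]$-multilinear.
\end{lemma}

\begin{proof}
The automorphism $\nu$ preserves length, so it lifts to an automorphism of $\kk\overline Q$ with $\nu(\rho)=s\rho$ for some $s\in S$. By Lemma~\ref{lem:equivariant} and \eqref{eq:omega},
\[
uB(\omega)=-\sum_\gamma\mu_3\bigl(\nu(\gamma),\nu(\gamma^\vee),\omega\bigr)u=-sB(\omega)u .
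\]
Since $B(\omega)=-u$, this forces $s=-1$. Thus $\nu^2$ fixes $\rho$ and the vertices. It therefore multiplies each arrow $\gamma$ by a scalar $c_\gamma$, with $c_\alpha c_{\alpha^*}=1$. As $Q$ is a tree, there is a unit $g\in S$ with $\nu^2(a)=gag^{-1}$ for all $a\in\Lambda$. Taking $a=\omega$ gives $g\omega=\omega g=\nu(g)\omega$, so $\nu(g)=g$. Hence $v$ commutes with $\Lambda$ and with $u$. Its weight is given by \eqref{eq:length}, and multilinearity follows from $S$-linearity and $u$-equivariance.
\end{proof}

\section{Arbitrary minimal models}\label{sec:Massey}

Individual higher products can change under an $A_\infty$-isomorphism. In this section we find an invariant that forces long products to occur in every homogeneous $S$-linear model.

\subsection{A trace identity}
By Lemma~\ref{lem:central}, the canonical model induces a $\Z/2$-graded $A_\infty$-structure on the finite-dimensional space $\overline H=H/(v-1)=\Lambda\oplus\Lambda u$. In $\overline H$ we have $u^2=g$. The following argument adapts the familiar device of taking the trace of the deformed preprojective relation, as in \cite{CBH}.

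\begin{lemma}\label{lem:trace}
Every Maurer--Cartan element $\xi\in\Lambda u$ of $\overline H$ satisfies $\sum_i\lambda_i\theta_i(u\xi)=0$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:module}. Let $K=\Lambda\cap\ker D$. It is stable under $R_\gamma$ for every arrow $\gamma$. Operations with four or more inputs vanish on arrows, so $\mu_3^\xi(\gamma,\gamma',-)=\mu_3(\gamma,\gamma',-)$. By \eqref{eq:module} and the preprojective relation, the operator $T:\Lambda\to\Lambda$ given by $T(b)=D(\lambda B(b))$ agrees on $K$ with
\[
\sum_{\alpha\in Q_1}(R_\alpha R_{\alpha^*}-R_{\alpha^*}R_\alpha).
\]
So $T$ has trace zero on $K$. Since $D^2=0$, the image of $T$ lies in $K$, and $T$ has trace zero on $\Lambda$ as well.

The elements $e_iu$ have reduced length zero. Hence $D(e_iu)=\pm e_iu\xi$, with a sign independent of $i$. By \eqref{eq:B},
\[
T(b)=\mp\sum_i\lambda_i\theta_i(b)\,e_iu\xi .
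\]
The trace of this operator is $\mp\sum_i\lambda_i\theta_i(u\xi)$.
\end{proof}

\subsection{The Massey power}
Put $y_i=e_i\omega u\in e_iH_1e_i$. It has length $2h-2$ and weight $h-1$.

\begin{theorem}\label{thm:B}
The class $y_i$ has a twisting sequence of order $h-1$, but none of order $h$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:twisting}, we may work in the canonical model. By \eqref{eq:count}, the element $\mu_n(y_i,\dots,y_i)$ has reduced length $2(h-n)$. It therefore vanishes for $n<h$ by Proposition~\ref{prop:vanishing}(1). So $(y_i,0,\dots,0)$ is a twisting sequence of order $h-1$.

Suppose that $b_1=y_i,b_2,\dots,b_h$ is a twisting sequence of order $h$, and put $b_j=0$ for $j>h$. The left side of \eqref{eq:twisting} has weight $j(h-1)$. It lies in $H_{2j-2}=\Lambda v^{j-1}$, whose weights are at least $(j-1)h$. So \eqref{eq:twisting} also holds for all $j>h$. The image $\xi$ of $b_1+\dots+b_h$ in $\overline H$ is therefore Maurer--Cartan.

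Write $b_j=b_j'v^{j-1}$, where $b'_j\in\Lambda u$ has weight $h-j$. The space $\Lambda_{h-2}u$ is spanned by the $y_k$, so it has weight $h-1$. Hence the component of $\xi=\sum b_j'$ in $\Lambda_{h-2}u$ is $y_i$. It follows that $\theta(u\xi)=\theta(uy_i)=e_{\nu i}g$. Since $\lambda$ and $g$ are units, this contradicts Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Bounds on the arity}
Recall that $\delta=\max_i\dist(i,\nu i)$. It equals $r-1$ in type $A_r$, $2$ in type $D_r$ with $r$ odd, $4$ in type $E_6$, and $0$ otherwise.

\begin{theorem}\label{thm:C}
Let $(H,\mu'_n)$ be a homogeneous minimal model of $\Gamma$, of arity $N$.
\begin{enumerate}
\item If it is $S$-linear, then $1+(h+\delta)/2\leq N\leq h$.
\item If it is $S$-linear and $u$-equivariant, and $Q$ has type $D_r$ with $r$ odd, then $N=h$.
\item In all cases, $N\geq1+(h-\delta)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
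A homogeneous $S$-linear model preserves length, so it satisfies \eqref{eq:count}. A nonzero value of $\mu'_n$ then has reduced length at most $2(h-n)$. This gives $N\leq h$ in (1).

Fix a vertex $i$. By Theorem~\ref{thm:B}, the sequence $(y_i,0,\dots,0)$ is not twisting of order $h$ for $\mu'$. So for some $n\leq h$,
\[
\mu_n'(y_i,\dots,y_i)=zv^{n-1},\qquad0\neq z\in\Lambda,\quad\wt(z)=h-n .
\]
Choose vertices $j$ and $k$ with $e_jze_k\neq0$. By \eqref{eq:length} and \eqref{eq:support},
\begin{equation}\label{eq:bound}
2\wt(z)+\eta_k-\eta_j\leq h-2-\dist(j,\nu k).
\end{equation}
If the model is $S$-linear, then $j=k=i$. Choosing $i$ with $\dist(i,\nu i)=\delta$ then proves (1). In general we have $\eta_j-\eta_k\leq\dist(j,k)\leq\dist(j,\nu k)+\delta$, and this proves (3).

For (2), let $i$ be the end of the long arm, so that $\nu i=i$. The recursion for $\Delta_\ell(C)$ shows that, for $\ell\leq r-2=h/2-1$, the space $e_i\Lambda_\ell e_j$ is nonzero only if $\dist(i,j)=\ell$. By the symmetry $\ell\leftrightarrow h-2-\ell$, the space $e_i\Lambda e_i$ is spanned by $e_i$ and $e_i\omega$. Now $z$ lies in this space and has length $2(h-n)$, so $n=h$ or $n=r$. By \eqref{eq:omega}, both $y_i$ and $z$ commute with $u$. Equivariance then gives
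\[
zv^{n-1}u=uzv^{n-1}=(-1)^nzv^{n-1}u .
\]
The characteristic is not $2$, because $h$ is even. So $n$ is even, and hence $n=h$.
\end{proof}

\subsection{The total grading}
Let $\Gamma^{\mathrm{tot}}$ be the Ginzburg algebra with its usual grading $|x|=\wt(x)+\deg(x)$, and with Koszul signs taken from this grading. Its minimal models are only required to respect the total degree.

\begin{proposition}\label{prop:total}
Every $S$-linear minimal model of $\Gamma^{\mathrm{tot}}$ has arity at least $1+(h+\delta)/2$. If $\delta=0$, this holds for every minimal model of $\Gamma^{\mathrm{tot}}$.
\end{proposition}

\begin{proof}
The map $x\otimes x'\mapsto(-1)^{\wt(x)\deg(x')}x\otimes x'$ identifies the tensor products of bigraded complexes formed with the two sign rules. It is associative, and it is natural for weight-preserving maps of any degree. So it transports bigraded $A_\infty$-structures and morphisms from one sign rule to the other without changing the arity, and it takes $\Gamma$ to $\Gamma^{\mathrm{tot}}$. By Theorem~\ref{thm:C}, the proposition holds for bigraded models. We reduce to this case.

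Choose an $A_\infty$-isomorphism $\varphi$ with $\varphi_1=\mathrm{id}$ from the transported canonical model to the given one. Choose it $S$-linear if the given model is. For $x\in e_iH_ke_j$ of reduced length $\ell$, equation \eqref{eq:length} gives
\[
2(|x|+1)=(k+1)(h+2)-\chi(x),\qquad\chi(x)=h-\ell+\eta_j-\eta_i .
\]
Let $x_0$ be a nonzero component of $\varphi_n(x_1,\dots,x_n)$, where each $x_j$ is of this form and has degree $k_j$. Since $|x_0|+1=\sum_{j\geq1}(|x_j|+1)$, we have
\[
(h+2)\Bigl(k_0+1-\sum_{j\geq1}(k_j+1)\Bigr)=\chi(x_0)-\sum_{j\geq1}\chi(x_j).
\]
The right side is less than $h+2$. Indeed, in the $S$-linear case the terms in $\eta$ cancel, and $2\leq h-\ell\leq h$. If $\delta=0$, then $\chi(au^k)=h-2\wt(a)$ for $a\in\Lambda$, and this lies between $2$ and $h$ by the estimate \eqref{eq:bound} applied to $a$.

So the automorphism of the bar coalgebra induced by $\varphi$ does not increase the quantity $\kappa=\sum_j(k_j+1)$. Its inverse does not either, since the automorphism differs from the identity by a locally nilpotent map. The canonical bar differential lowers $\kappa$ by exactly one. Its conjugate, which is the bar differential of the given model, therefore lowers $\kappa$ by at least one. The part that lowers $\kappa$ by exactly one is conjugate to the canonical differential under the $\kappa$-preserving part of $\varphi$. It thus defines a bigraded minimal model, $S$-linear if the given one is, whose arity is at most that of the given model.
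\end{proof}

\begin{example}
Let $Q$ be the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, so that $h=4$ and $(\lambda_i)=(1,\sqrt2,1)$. Take $\omega=\alpha\beta+\beta\beta^*+\beta^*\alpha^*$. Then
\[
\widehat\omega=\alpha\beta+\tfrac12(\beta\beta^*+\alpha^*\alpha)+\beta^*\alpha^* .
\]
Formula \eqref{eq:mu3} shows that $\nu$ exchanges $\alpha$ with $\sqrt2\beta^*$ and $\alpha^*$ with $\beta/\sqrt2$, and that
\[
\mu_3(\beta,\beta^*\alpha^*,\alpha\beta)=-\alpha^*u,\qquad\mu_3(\alpha,\alpha^*,\alpha\beta)=-e_1u .
\]
For $a_1=\alpha\beta$ and $n=4$, the sum \eqref{eq:closed} has a single term:
\[
\mu_4(\alpha\beta,\beta^*\alpha^*,\alpha\beta,\beta^*\alpha^*)=\mu_3(\alpha,\alpha^*u,\beta^*\alpha^*)=-e_1u^2 .
\]
Hence $\mu_4(y_1,y_1,y_1,y_1)=-e_1u^6$.

In type $A$ one can see directly that such a product survives in every $S$-linear minimal model $(H,\mu'_n)$, homogeneous or not. The odd part of $e_1He_1$ is spanned by the $y_1v^j$. On it, the canonical $\mu_n$ vanishes for $n<h$ and is nonzero for $n=h$. The components of an $S$-linear $A_\infty$-isomorphism send tuples of such elements to such elements. By induction on $n$, the maps $\mu'_n$ vanish on these elements for $n<h$, and $\mu_h'(y_1,\dots,y_1)=\mu_h(y_1,\dots,y_1)\neq0$.
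\end{example}

\end{document}
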